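\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{What corrupted data determine in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caro and Garcia studied the Calder\'on problem when the Dirichlet-to-Neumann
map is observed once, through white noise of fixed size. They recovered the
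conductivity and its first normal derivative on the boundary. We identify
everything that can be recovered almost surely in their model. On any bounded
Lipschitz domain of $\R^d$, one realization determines the boundary values of
all the derivatives of the conductivity of order at most $(d+1)/2$.
Sufficiently regular conductivities which share these boundary values generate
data with equivalent laws. Thus, in dimension three, the second normal
derivative can be reconstructed and the third cannot. We also find the optimal
rate, in the number of measurements, for each step of the reconstruction of
the derivatives.
\end{abstract}

\maketitle

\section{Introduction}

The inverse problem of Calder\'on \cite{Cal} asks for the conductivity of a
body, given the voltages and currents on its surface. Throughout the paper the
body is a bounded Lipschitz domain $D\subset\R^d$, $d\ge2$. A
\emph{conductivity} is a measurable function $\gamma$ on $D$ lying between two
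positive constants. A voltage $f\in H^{1/2}(\partial D)$ generates the
potential $u\in H^1(D)$ determined by
\[
\nabla\cdot(\gamma\nabla u)=0\ \text{ in }D,\qquad u|_{\partial D}=f,
\]
which we call the \emph{$\gamma$-extension} of $f$. The Dirichlet-to-Neumann
(DN) map is defined by
$\langle\Lambda_\gamma f,g\rangle=\int_D\gamma\nabla u\cdot\nabla v$, where
$v\in H^1(D)$ is any function with trace $g$.

Caro and Garcia \cite{CG} introduced the following model for measurement
errors. Let $\{e_n\}$ be an orthonormal basis of $L^2(\partial D)$, whose inner
product is $(f|g)=\int_{\partial D}f\overline g$. Let
$\{X_\alpha:\alpha\in\N^2\}$ be independent standard complex Gaussian
variables, that is, variables with density $\pi^{-1}e^{-|z|^2}$. The observer
has access to a single realization of
\begin{equation}\label{eq:data}
\begin{aligned}
\cN_\gamma(f,g)&=\langle\Lambda_\gamma f,g\rangle+W(f,g),
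\qquad f,g\in H^{1/2}(\partial D),\\
W(f,g)&=\sum_{\alpha\in\N^2}(f|e_{\alpha_1})(g|e_{\alpha_2})X_\alpha .
\end{aligned}
\end{equation}
The errors $W(f,g)$ are jointly Gaussian and circularly symmetric, with
\begin{equation}\label{eq:cov}
\E\big[W(f,g)\overline{W(f',g')}\big]=(f|f')(g|g').
\end{equation}
The noise is not small, and repeating a measurement returns the same number.
The problem posed in \cite{CG} is to calculate a smooth $\gamma$ almost surely
from these data. We consider it in the following form.

\begin{problem}
Which features of $\gamma$ can be calculated almost surely from one
realization of $\cN_\gamma$, and how fast?
\end{problem}

Caro and Garcia recovered $\gamma$ at almost every boundary point when
$\gamma$ and $\partial D$ are Lipschitz. They also recovered
$\partial_\nu\gamma|_{\partial D}$, with $\nu$ the outward normal, when both
are $C^{1,1}$. Their inputs are wave packets. Later, Caro and Mero\~no
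\cite{CM} treated general pseudodifferential operators. For the noise
\eqref{eq:data}, they showed that averages of wave packets recover the terms of
the symbol of order greater than $-1/2$, and that these averages fail for the
other terms. For the DN map, this means that the method stops at the first
normal derivative in every dimension. We prove that the true threshold is
\[
K=\Big\lfloor\frac{d+1}{2}\Big\rfloor
\]
derivatives, and that it is reached on every Lipschitz domain.

The reconstruction is inductive, and its first step concerns the values of
$\gamma$. The spaces $C^k(\overline D)$ and $C^{k,\theta}(\overline D)$,
$0<\theta\le1$, consist of restrictions of functions on $\R^d$.

\begin{theorem}\label{th:value}
For every $P\in\partial D$ there are real Lipschitz functions $g_N$, $N\ge2$,
with $\|g_N\|^2_{L^2(\partial D)}$ comparable to $N^{-1}$, such that for every
conductivity $\gamma\in C(\overline D)$
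\[
\lim_{N\to\infty}\cN_\gamma(g_N,g_N)=\gamma(P)
\]
almost surely. If $\gamma\in C^{0,\theta}(\overline D)$, then for all $N\ge2$
and $\tau\ge1$
\[
\PP\big\{|\cN_\gamma(g_N,g_N)-\gamma(P)|\le C\tau(N^{-1}\log N)^\theta\big\}
\ge1-e^{-\tau^2}.
\]
The constant $C$ depends only on $D$, $P$, $\theta$ and upper bounds for
$1/\gamma$ and $\|\gamma\|_{C^{0,\theta}(\overline D)}$.
\end{theorem}

The inputs are normalized as in \cite[Theorems 1 and 2]{CG}. For a Lipschitz
conductivity, the rate obtained there is $N^{-\beta/(1+\beta)}$ on a
$C^{1,\beta}$ boundary, $0<\beta<1$. Here it is $N^{-1}\log N$ at every point
of a Lipschitz boundary.

A Lipschitz boundary need not have a normal at $P$, so we differentiate in
other directions. A unit vector $\zeta$ is \emph{admissible at $P$} if, in
orthonormal coordinates centred at $P$ whose last axis points along $\zeta$,
the domain $D$ coincides near $P$ with the region above the graph of a
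Lipschitz function $\phi$. A small rotation of a Lipschitz graph is again a
Lipschitz graph. Hence the admissible directions form a non-empty open subset
of the sphere. The next statement is our main reconstruction result.

\begin{theorem}\label{th:deriv}
Let $1\le k\le K$, let $\gamma\in C^k(\overline D)$ be a conductivity, and let
$\zeta$ be admissible at $P\in\partial D$. From the boundary values of
$\gamma,\partial_\zeta\gamma,\dots,\partial_\zeta^{k-1}\gamma$ near $P$ one
can construct a conductivity $\sigma$, positive weights $c_{n,j}$, and real
Lipschitz functions $f_{n,j}$, $1\le j\le n$, whose supports shrink to $P$ as
$n\to\infty$, such that
\begin{equation}\label{eq:Y}
Y_n=\sum_{j=1}^nc_{n,j}\Big[\cN_\gamma(f_{n,j},f_{n,j})
-\langle\Lambda_\sigma f_{n,j},f_{n,j}\rangle\Big]
\end{equation}
satisfies
\[
\lim_{N\to\infty}Y_{2^N}=\partial_\zeta^k\gamma(P)
\]
almost surely. Consequently, with probability one, all the partial derivatives
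of $\gamma$ of order at most $k$ can be calculated on the whole of
$\partial D$ from one realization of $\cN_\gamma$, with no prior knowledge of
their values.
\end{theorem}

For $k=1$, this recovers the gradient obtained in \cite[Theorem 3]{CG} with a
Lipschitz boundary and a $C^1$ conductivity, where both were required to be
$C^{1,1}$. Caro and Garcia point out that their filtering argument does not
allow a rougher boundary. The cases $k\ge2$, which occur for every $d\ge3$, lie
beyond the limit found in \cite{CM}. To our knowledge they are new even when
$\gamma$ and $\partial D$ are smooth. Unlike wave packets, our inputs have no
closed form. Each is obtained by solving finitely many Dirichlet problems for
the known conductivity $\sigma$, and then a finite linear system.

No method can do better. Let $\mathbf P_\gamma$ denote the law of the family
$(\cN_\gamma(f,g))_{f,g}$ on the product $\sigma$-algebra.

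\begin{theorem}\label{th:dich}
Let $\gamma_1,\gamma_2\in C^{K,\theta}(\overline D)$ be conductivities, where
$K+\theta>(d+1)/2$. If all their partial derivatives of orders $0,\dots,K$
agree on $\partial D$, then $\mathbf P_{\gamma_1}$ and $\mathbf P_{\gamma_2}$
are mutually absolutely continuous. Otherwise they are mutually singular.
\end{theorem}

Suppose that a measurable function of the data equals a number $\Phi(\gamma)$
almost surely, for every $\gamma$ in this class. By Theorem \ref{th:dich},
$\Phi(\gamma)$ depends only on the boundary values recovered in Theorem
\ref{th:deriv}. For example, on the unit ball the polynomials $1$ and
$1+(1-|x|^2)^{K+1}$ cannot be told apart with certainty. Yet they differ at
every interior point, and their normal derivatives of order $K+1$ differ at
every boundary point.

The obstruction in the interior is not new. It was suspected in \cite{CM}, and
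it is implicit in the work of Abraham and Nickl \cite{AN} on the limit of small
noise. On smooth domains, and for conductivities equal to $1$ near the
boundary, they prove that $\Lambda_\gamma-\Lambda_1$ is Hilbert--Schmidt and
apply the Cameron--Martin theorem. We use the same mechanism. What Theorem
\ref{th:dich} adds is the exact order of contact at which it applies, on
Lipschitz domains.

The last theorem gives the speed of convergence. For $1\le k\le K$ and
$0<\theta\le1$, put
\begin{equation}\label{eq:rate}
I_n=\sum_{j=1}^nj^{-\frac{2(k-1)}{d-1}},\qquad
\Delta_n=I_n^{-\frac{\theta}{2(k-1+\theta)}}.
\end{equation}
For $n\ge2$, the number $\Delta_n$ is comparable to
\[
n^{-\frac{\theta(d+1-2k)}{2(d-1)(k-1+\theta)}}\quad\text{if }k<\tfrac{d+1}2,
\qquad\text{and to}\qquad
(\log n)^{-\frac{\theta}{d-1+2\theta}}\quad\text{if }k=\tfrac{d+1}2.
\]
An \emph{estimator based on $n$ measurements} is a Borel function of numbers
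$y_i=\cN_\gamma(f_i,g_i)$, $1\le i\le n$. The pair $(f_i,g_i)$ may be selected,
as a Borel function of $y_1,\dots,y_{i-1}$, from any countable family of pairs
fixed in advance.

\begin{theorem}\label{th:rate}
Let $1\le k\le K$ and $0<\theta\le1$, and let $\zeta$ be admissible at $P$.
\begin{enumerate}
\item[(a)] If $\gamma\in C^{k,\theta}(\overline D)$, the estimator
\eqref{eq:Y} can be chosen so that, for all $n\ge1$ and $\tau\ge1$,
\[
\PP\big\{|Y_n-\partial_\zeta^k\gamma(P)|\le C\tau\Delta_n\big\}
\ge1-e^{-\tau^2}.
\]
The constant $C$ depends only on $D$, $P$, $\zeta$, $\theta$ and upper bounds
for $1/\gamma$ and $\|\gamma\|_{C^{k,\theta}(\overline D)}$.
\item[(b)] Suppose that the graph function $\phi$ is $C^{k,\theta}$ near the
origin. Let $\Gamma$ be the set of conductivities $\gamma\ge1$ such that
$\|\gamma-1\|_{C^{k,\theta}(\overline D)}\le1$ and the derivatives of
$\gamma-1$ of orders $0,\dots,k-1$ vanish on $\partial D$. There is $c>0$ such
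that, for every $n\ge1$ and every estimator $\widehat Y$ based on $n$
measurements,
\[
\sup_{\gamma\in\Gamma}\mathbf P_\gamma
\big\{|\widehat Y-\partial_\zeta^k\gamma(P)|\ge c\Delta_n\big\}\ge\frac38.
\]
\end{enumerate}
\end{theorem}

In both parts the derivatives of lower order are regarded as known, just as
$\gamma|_{\partial D}$ is in \cite[Theorem 4]{CG}. We do not count the
measurements spent on them. The optimal rate for the first derivative is
$n^{-1/2}$. For the second derivative of a $C^{2,1}$ conductivity in dimension
three it is $(\log n)^{-1/4}$. To compare with \cite[Theorem 4]{CG}, take
$k=\theta=1$ and let $h$ be the shortest wavelength of the inputs. The error
bound stated there is a power of $h$ with exponent less than $1/9$. In our
construction $h$ is of order $n^{-(d+1)/(2d-2)}$, so the exponent is
$(d-1)/(d+1)$.

The threshold has a simple explanation. An input of wavelength $h$ and unit
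$L^2$ norm senses the $k$-th derivative with strength $h^{k-1}$. There are about
$h^{1-d}$ orthogonal inputs of that wavelength, and their errors are
independent. The total information is therefore the sum of $h^{2k-2}h^{1-d}$
over dyadic $h\le 1$, which diverges exactly when $k\le(d+1)/2$. The difficulty
is to find that many inputs whose extensions stay near a rough boundary, where
no symbolic calculus is available. We require the extensions to have mean zero
on finitely many Whitney cubes, and we obtain the inputs by counting
dimensions. The estimate which localizes these extensions also bounds the
singular values of $\Lambda_{\gamma_1}-\Lambda_{\gamma_2}$, and so it yields the
negative results too.

For exact data, boundary determination goes back to Kohn and Vogelius \cite{KV}
and to Sylvester and Uhlmann \cite{SU}. Alessandrini \cite{Al} proved
uniqueness and stability for derivatives of every order on Lipschitz
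boundaries. Formulas for the conductivity and its first derivatives at low
regularity are given in \cite{Br,BS,GZ,PV}. The inductive comparison with a
conductivity built from the known Taylor coefficients is in the spirit of
Nakamura and Tanuma \cite{NT} and of Kang and Yun \cite{KY}. Corrupted data for
the Maxwell and Lam\'e systems are studied in \cite{CLLZ}.

Our tools also have precedents. Imposing moment conditions on cubes is a method
of Birman and Solomyak \cite{BiS}. Its combination with the Caccioppoli
inequality for rough coefficients appears in Bebendorf and Hackbusch \cite{BH},
and Koch, R\"uland and Salo \cite{KRS} use related arguments to prove
instability in inverse problems. On smooth domains, the spectrum of harmonic
Toeplitz operators, which are close to the operators in Proposition
\ref{prop:sv}, is studied by Bruneau and Raikov \cite{BR}. Theorem
\ref{th:rate}(b) uses the two-point method of Le Cam, see \cite{Ts}.

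Section \ref{sec:value} constructs the inputs and proves Theorem
\ref{th:value}. Section \ref{sec:deriv} proves Theorems \ref{th:deriv} and
\ref{th:rate}(a). Section \ref{sec:hidden} proves Theorems \ref{th:dich} and
\ref{th:rate}(b).

\section{Reconstruction of the boundary values}\label{sec:value}

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ when also $b\lesssim a$.
We put $\delta(x)=\dist(x,\partial D)$. A standard complex Gaussian variable
$Z$ satisfies $\PP\{|Z|>\tau\}=e^{-\tau^2}$. By the Borel--Cantelli lemma, any
sequence of such variables, independent or not, almost surely obeys
\begin{equation}\label{eq:BC}
|Z_N|\le(2\log N)^{1/2}\quad\text{for all large }N.
\end{equation}

We begin with the localization estimate. Let $F\subset\R^d$ be closed and
non-empty, let $\rho=\dist(\cdot,F)$, and let $0<\varepsilon\le1$. Write
$d_Q=\dist(Q,F)$. Denote by $\cQ$ the family of maximal half-open dyadic cubes
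$Q$ with $\diam Q\le\varepsilon d_Q$. These cubes partition $\R^d\setminus F$.
Since the parent of $Q\in\cQ$ violates the condition, we have
$2\diam Q>\varepsilon(d_Q-2\diam Q)$. Hence
\begin{equation}\label{eq:whitney}
\varepsilon d_Q/4\le\diam Q\le\varepsilon d_Q,\qquad
d_Q\le\rho\le2d_Q\ \text{ on }Q.
\end{equation}
For $h>0$, let $\cQ_h$ consist of the cubes of $\cQ$ which meet
$D\cap\{\rho>h\}$. They satisfy $h/2<d_Q\le\sup_D\rho$. The cubes with
$\ell\le d_Q<2\ell$ are disjoint, lie in $\{0<\rho<4\ell\}$, and have volume at
least $(\varepsilon\ell/(4\sqrt d))^d$. Therefore
\begin{equation}\label{eq:count}
\#\cQ_h\le C(d,\varepsilon)\sum_\ell\ell^{-d}\,\big|\{0<\rho<4\ell\}\big|,
\end{equation}
where $\ell$ runs over the numbers $h/2,h,2h,\dots$ not exceeding $\sup_D\rho$.
We say that $u\in H^1(D)$ is \emph{$h$-balanced} if $\int_{Q\cap D}u=0$ for all
$Q\in\cQ_h$.

\begin{lemma}\label{lem:decay}
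Let $\sigma$ be a conductivity with $\lambda^{-1}\le\sigma\le\lambda$. Let
$s\ge1$, and suppose that $2^{s+3}\lambda^2s^2\varepsilon^2\le1$. Let
$u\in H^1(D)$ be an $h$-balanced solution of $\nabla\cdot(\sigma\nabla u)=0$
whose trace vanishes on $\partial D\setminus F$. Then
\[
\int_D\rho^s|\nabla u|^2\le2\int_{D\cap\{\rho<4h\}}\rho^s|\nabla u|^2.
\]
\end{lemma}

\begin{proof}
The function $\chi=(\rho^{s/2}-h^{s/2})_+$ is Lipschitz on $\overline D$ and
vanishes on $F$. Thus $\chi^2\overline u\in H^1_0(D)$. Testing the equation
with this function and using the Cauchy--Schwarz inequality, we get
\[
\int_D\chi^2|\nabla u|^2\le4\lambda^2\int_D|\nabla\chi|^2|u|^2
\le\lambda^2s^2\int_{D\cap\{\rho>h\}}\rho^{s-2}|u|^2 .
\]
Extend $u$ by zero outside $D$. By the assumption on the trace, the extension
is of class $H^1$ in the interior of each $Q\in\cQ_h$. It has mean zero there,
so the Poincar\'e inequality gives
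$\int_Q|u|^2\le(\diam Q)^2\int_Q|\nabla u|^2$. By \eqref{eq:whitney},
$\rho^{s-2}(\diam Q)^2\le\varepsilon^2\rho^s\le2^s\varepsilon^2d_Q^s$ on $Q$.
Consequently,
\[
\int_Q\rho^{s-2}|u|^2\le2^s\varepsilon^2\int_{Q\cap D}\rho^s|\nabla u|^2 .
\]
Summing over $\cQ_h$, we find
$\int_D\chi^2|\nabla u|^2\le\frac18\int_D\rho^s|\nabla u|^2$. On
$\{\rho\ge4h\}$ we have $\chi^2\ge\rho^s/4$. This set therefore contributes at
most one half of $\int_D\rho^s|\nabla u|^2$.
\end{proof}

Now fix $P\in\partial D$ and an admissible direction $\zeta$, and use the
corresponding coordinates $x=(x',x_d)$. Thus $P=0$ and
$\partial_\zeta=\partial_{x_d}$. We may assume that $\phi$ is defined on
$\R^{d-1}$, with Lipschitz constant $L$. The height
\[
t(x)=x_d-\phi(x')
\]
has Lipschitz constant at most $\kappa=(1+L^2)^{1/2}$. Choose $0<R\le1$ so that
$D$ and $\{t>0\}$ coincide in $B(0,4\kappa R)$, and put
\[
U=\{|x'|<R,\ 0<t<R\},\qquad r_0=\frac{R}{4\kappa^2\sqrt d}.
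\]
Then $D\cap B(0,R/\kappa)\subset U\subset D\cap B(0,2\kappa R)$ and
$\log(1/r_0)>1$. For $0<r\le r_0$ consider the patch
\[
\Sigma_r=\{(x',\phi(x')):x'\in[-r,r]^{d-1}\}.
\]
Until the end of Section \ref{sec:deriv} we take $F=\Sigma_r$, so that
$\rho=\dist(\cdot,\Sigma_r)$. A boundary point nearest to $x\in U$ lies in
$B(0,4\kappa R)$, and hence on the graph. Together with
$\Sigma_r\subset B(0,\kappa\sqrt d\,r)$, this gives
\begin{equation}\label{eq:geom}
t\le\kappa\delta\le\kappa\rho\ \text{ in }U,\qquad
\rho\ge\frac R{2\kappa}\ \text{ in }D\setminus U,\qquad
|x|\le\kappa\sqrt d\,r+\rho(x).
\end{equation}

\begin{proposition}\label{prop:inputs}
Let $k\ge0$ be an integer, let $\sigma$ be a conductivity with
$\lambda^{-1}\le\sigma\le\lambda$, and let $0<r\le r_0$. Put
\[
h_j=r\big(j+\log(1/r)\big)^{-\frac1{d-1}},\qquad j\ge1.
\]
There are real Lipschitz functions $f_1,f_2,\dots$, supported in $\Sigma_r$ and
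orthonormal in $L^2(\partial D)$, whose $\sigma$-extensions $u_j$ satisfy
\begin{equation}\label{eq:two}
\int_D\rho^s|\nabla u_j|^2\lesssim h_j^{s-1}
\lesssim\int_Ut^s|\nabla u_j|^2,\qquad0\le s\le k+1.
\end{equation}
The constants depend only on $D$, $R$, $\kappa$, $k$ and $\lambda$.
\end{proposition}

\begin{proof}
Take $\varepsilon=(2^{k+2}(k+1)\lambda\kappa)^{-1}$. Then Lemma \ref{lem:decay}
applies with $s=k+1$, and $\varepsilon\le1/(4\kappa)$. Suppose that
$f_1,\dots,f_{j-1}$ have been chosen, and write $h=h_j\le r$. We have
$|\{\rho<4\ell\}|\lesssim\ell(r+\ell)^{d-1}$. So \eqref{eq:count} gives
\[
\#\cQ_h\lesssim(r/h)^{d-1}+\log(1/h)\lesssim(r/h)^{d-1}+\log(1/r).
\]
Let $M$ be the least positive integer with $M^{d-1}\ge\#\cQ_h+j$. Since
$(r/h)^{d-1}=j+\log(1/r)$, it satisfies $M\lesssim r/h$.

Divide $[-r,r]^{d-1}$ into $M^{d-1}$ congruent cubes with centres $z_i$, and
set
\[
b_i(x)=\Big(1-\frac Mr\big(|x'-z_i|+|t(x)|\big)\Big)_+ .
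\]
These Lipschitz functions are positive on disjoint sets, and their traces are
supported in $\Sigma_r$. They satisfy $\int_D|\nabla b_i|^2\lesssim(r/M)^{d-2}$
and $\int_{\partial D}b_i^2\gtrsim(r/M)^{d-1}$. Hence every real linear
combination $b$ of them obeys
\begin{equation}\label{eq:inverse}
\int_D|\nabla b|^2\lesssim h^{-1}\int_{\partial D}b^2 .
\end{equation}
We ask that $b|_{\partial D}$ be orthogonal to $f_1,\dots,f_{j-1}$ and that its
$\sigma$-extension be $h$-balanced. These are $j-1+\#\cQ_h$ real homogeneous
linear equations in $M^{d-1}$ unknowns, so they have a non-zero solution. Let
$f_j$ be its trace, normalized in $L^2(\partial D)$, and write $u=u_j$.

The Dirichlet principle and \eqref{eq:inverse} give
$\int_D|\nabla u|^2\lesssim h^{-1}$. Lemma \ref{lem:decay} then gives
$\int_D\rho^{k+1}|\nabla u|^2\lesssim h^k$. The first inequality in
\eqref{eq:two} follows, because $\rho^s\le h^s+h^{s-k-1}\rho^{k+1}$.

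For the second inequality, put $U_\eta=U\cap\{t>\eta h\}$ for $0<\eta\le1/2$,
and consider the slab
\[
S=\{x'\in[-r,r]^{d-1},\ \kappa h<t<2\kappa h\}\subset U.
\]
On $S$ we have $t/\kappa\le\rho\le t$, so $h<\rho<2\kappa h$. A cube of $\cQ$
which meets $S$ therefore belongs to $\cQ_h$ and has diameter at most
$2\varepsilon\kappa h\le h/2$. On such a cube $\kappa h/2<t<3\kappa h<R$ and
$|x'|<R$, so the cube lies in $U_{1/2}$. The Poincar\'e inequality on these
cubes yields
\[
\int_Su^2\le h^2\int_{U_{1/2}}|\nabla u|^2 .
\]
Write $\tilde u(x',y)=u(x',\phi(x')+y)$. For almost every $x'\in[-r,r]^{d-1}$
and for $\kappa h<y<2\kappa h$, the fundamental theorem of calculus gives
\[
\tilde u(x',0)^2\le3\tilde u(x',y)^2
+3\eta h\int_0^{\eta h}|\partial_d\tilde u(x',\cdot)|^2
+6\kappa h\int_{\eta h}^{2\kappa h}|\partial_d\tilde u(x',\cdot)|^2 .
\]
Average in $y$ and integrate in $x'$. Since $f_j$ has norm one, we obtain
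\[
1\lesssim\frac1h\int_Su^2+\eta h\int_D|\nabla u|^2+h\int_{U_\eta}|\nabla u|^2
\lesssim\eta+h\int_{U_\eta}|\nabla u|^2,
\]
with constants independent of $\eta$. Fix $\eta$ small enough to absorb the
first term on the right. Then $\int_{U_\eta}|\nabla u|^2\gtrsim h^{-1}$. As
$t^s\ge\eta^{k+1}h^s$ on $U_\eta$, the second inequality follows.
\end{proof}

The inputs are adapted to $\sigma$, while the measurements are made on
$\gamma$. The two are related by the following well-known inequality, see
\cite{KSS,Ik}.

\begin{lemma}\label{lem:lin}
Let $\gamma$ and $\sigma$ be conductivities, and let $u$ be the
$\sigma$-extension of a real function $f\in H^{1/2}(\partial D)$. Then
\[
0\le\int_D(\gamma-\sigma)|\nabla u|^2
-\langle(\Lambda_\gamma-\Lambda_\sigma)f,f\rangle
\le\int_D\frac{(\gamma-\sigma)^2}{\gamma}|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Let $v$ be the $\gamma$-extension of $f$, and let $z=u-v\in H^1_0(D)$. Since
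$\int_D\gamma\nabla v\cdot\nabla z=0$, the middle expression equals
$\int_D\gamma|\nabla z|^2$. Moreover,
\[
\int_D\gamma|\nabla z|^2=\int_D\gamma\nabla u\cdot\nabla z
=\int_D(\gamma-\sigma)\nabla u\cdot\nabla z .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

By a \emph{modulus} for $g\in C(\overline D)$ we mean a concave non-decreasing
function $\omega\ge0$ on $[0,\infty)$ with $\omega(0+)=0$ and
$|g(x)-g(P)|\le\omega(|x|)$. One always exists, and for
$g\in C^{0,\theta}(\overline D)$ we may take a multiple of $y^\theta$. By
concavity,
\begin{equation}\label{eq:mod}
\omega(y)\le(1+y/r)\,\omega(r),\qquad y\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:value}]
Apply Proposition \ref{prop:inputs} with $k=0$, $\sigma=1$ and
\[
r=r_0N^{-1}(\log N)^{1/(d-1)}.
\]
Then $1+\log(1/r)\simeq\log N$, so $h_1\simeq N^{-1}$ and
$\|\nabla u_1\|_{L^2(D)}^2\simeq N$. Set $g_N=f_1/\|\nabla u_1\|_{L^2(D)}$. Its
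harmonic extension $u$ satisfies $\int_D|\nabla u|^2=1$ and
$\int_D\rho|\nabla u|^2\lesssim h_1\le r$.

Let $\omega$ be a modulus for $\gamma$. We use Lemma \ref{lem:lin} with the
constant conductivity $\gamma(P)$ in place of $\sigma$. By \eqref{eq:geom} and
\eqref{eq:mod},
\[
|\langle\Lambda_\gamma g_N,g_N\rangle-\gamma(P)|
\lesssim\int_D|\gamma-\gamma(P)||\nabla u|^2
\lesssim\omega(r)\int_D\Big(1+\frac\rho r\Big)|\nabla u|^2\lesssim\omega(r).
\]
By \eqref{eq:cov}, $W(g_N,g_N)=\|g_N\|_{L^2(\partial D)}^2Z_N$ with $Z_N$
standard. Thus
\[
|\cN_\gamma(g_N,g_N)-\gamma(P)|\lesssim\omega(r)+N^{-1}|Z_N|.
\]
The limit follows from \eqref{eq:BC}. The probability bound follows from the
tail of $Z_N$ and from $r\lesssim N^{-1}\log N$.
\end{proof}

\section{The derivatives up to the critical order}\label{sec:deriv}

In this section $1\le k\le K$ and $\gamma\in C^k(\overline D)$. We keep the
coordinates of Section \ref{sec:value} and fix a parameter $0<\theta\le1$.
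Constants may depend on $D$, $R$, $\kappa$, $\theta$ and upper bounds for
$1/\gamma$ and $\|\gamma\|_{C^k(\overline D)}$. They do not depend on $r$, $j$
or $n$.

The known functions are $a_i(x')=\partial_\zeta^i\gamma(x',\phi(x'))$, for
$|x'|<R$ and $i<k$. From them we form
\[
T(x)=\sum_{i=0}^{k-1}a_i(x')\frac{t(x)^i}{i!},\qquad
\sigma(x)=\begin{cases}\max\{T(x),\,a_0(x')/2\},&x\in U,\\
1,&x\in D\setminus U.\end{cases}
\]
The conductivity $\sigma$ is in general discontinuous, which Proposition
\ref{prop:inputs} allows. Let $\lambda$ be the least positive integer with
$\lambda^{-1}\le\sigma\le\lambda$, so that $\lambda\lesssim1$. Given
$0<r\le r_0$, take $f_j$ and $u_j$ from that proposition and define
\begin{equation}\label{eq:w}
w_j=\frac1{k!}\int_Ut^k|\nabla u_j|^2\simeq h_j^{k-1}.
\end{equation}
The comparison follows from \eqref{eq:two} and \eqref{eq:geom}. All these
objects depend on $\gamma$ only through $a_0,\dots,a_{k-1}$.

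\begin{lemma}\label{lem:signal}
Let $\omega$ be a modulus for $\partial_\zeta^k\gamma$. For every $j\ge1$,
\[
\big|\langle(\Lambda_\gamma-\Lambda_\sigma)f_j,f_j\rangle
-w_j\,\partial_\zeta^k\gamma(P)\big|\lesssim(\omega(r)+r)\,w_j .
\]
\end{lemma}

\begin{proof}
We claim that, in $D$, we have $|\gamma-\sigma|\lesssim\rho^k$ and
\begin{equation}\label{eq:taylor}
\Big|\gamma-\sigma-\partial_\zeta^k\gamma(P)\frac{t^k}{k!}\mathbf 1_U\Big|
\lesssim\omega(r)\Big(\rho^k+\frac{\rho^{k+1}}r\Big)+\rho^{k+1}.
\end{equation}
Since $|T-a_0|\lesssim t$ in $U$, there is $t_0\gtrsim1$ such that $\sigma=T$
in $U\cap\{t<t_0\}$. For $x$ in this set, Taylor's formula gives
\[
\gamma(x)-\sigma(x)=\partial_\zeta^k\gamma(y)\,t(x)^k/k!,
\]
where $y$ lies on the vertical segment joining $x$ to the graph. By
\eqref{eq:geom}, $t(x)\lesssim\rho(x)$ and $|y|\le|x|+t(x)\lesssim r+\rho(x)$.
Both claims now follow in this set, the second by \eqref{eq:mod}. In the rest
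of $D$ we have $\rho\gtrsim1$ by \eqref{eq:geom}, and the claims hold because
their left-hand sides are bounded.

Since $k\ge1$, we also have
$(\gamma-\sigma)^2\lesssim\rho^{2k}\lesssim\rho^{k+1}$. By Lemma \ref{lem:lin},
\eqref{eq:taylor} and \eqref{eq:two}, the quantity to be estimated is at most a
constant times
\[
\omega(r)\big(h_j^{k-1}+h_j^k/r\big)+h_j^k .
\]
We conclude using $h_j\le r$ and \eqref{eq:w}.
\end{proof}

Each measurement carries a signal of size $w_j$ and an error of size one, so we
combine the measurements by least squares. With $I_n$ as in \eqref{eq:rate},
choose
\begin{equation}\label{eq:rn}
r=r_n=r_0I_n^{-\frac1{2(k-1+\theta)}},\qquad\text{so that}\qquad
r_n^\theta=r_0^\theta\Delta_n .
\end{equation}
For this value of $r$ and for $1\le j\le n$, put
\[
f_{n,j}=f_j,\qquad V_n=\sum_{i=1}^nw_i^2,\qquad c_{n,j}=\frac{w_j}{V_n}.
\]
This completes the definition of $Y_n$ in \eqref{eq:Y}.

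\begin{lemma}\label{lem:filter}
There are standard complex Gaussian variables $Z_n$ such that
\[
|Y_n-\partial_\zeta^k\gamma(P)|\lesssim\omega(r_n)+r_n+\Delta_n|Z_n|,
\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
Since $\sum_jc_{n,j}w_j=1$, Lemma \ref{lem:signal} gives
\[
\Big|Y_n-\partial_\zeta^k\gamma(P)-\sum_{j=1}^nc_{n,j}W(f_j,f_j)\Big|
\lesssim\omega(r_n)+r_n .
\]
The $f_j$ are orthonormal. By \eqref{eq:cov}, the variables $W(f_j,f_j)$ are
independent and standard. The sum above therefore equals $V_n^{-1/2}Z_n$ with
$Z_n$ standard. It remains to prove that $V_n\gtrsim\Delta_n^{-2}$.

Put $p=2(k-1)/(d-1)$. The assumption $k\le K$ says precisely that $p\le1$.
Since $I_n\le n$, we have $\log(1/r_n)\lesssim\sqrt n$. Hence
$h_j\gtrsim r_nj^{-1/(d-1)}$ for $j\ge\sqrt n$. Moreover,
$\sum_{\sqrt n\le j\le n}j^{-p}\simeq I_n$, because both sides are comparable
to $n^{1-p}$ if $p<1$, and to $\log(n+1)$ if $p=1$. By \eqref{eq:w},
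\[
V_n\gtrsim r_n^{2k-2}I_n=r_0^{2k-2}\Delta_n^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deriv}]
Any value of $\theta$ will do, say $\theta=1$. Since $p\le1$, we have
$I_{2^N}\ge N\log2$. Thus $r_{2^N}$ and $\Delta_{2^N}$ are $O(N^{-c})$ for some
$c>0$. Lemma \ref{lem:filter} and \eqref{eq:BC}, applied to the sequence
$Z_{2^N}$, give the almost sure limit.

For the last assertion, fix a countable dense set of points $P\in\partial D$.
For $1\le i\le k$, the map $\zeta\mapsto\partial_\zeta^i\gamma(P)$ is a
homogeneous polynomial of degree $i$. The admissible directions form a
non-empty open set. So we can fix finitely many of them, independently of
$\gamma$, at which the values of this polynomial determine its coefficients.

Consider the limits in Theorem \ref{th:value} at the chosen points, and the
limits just proved for the chosen points and directions and for the orders
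$1,\dots,k$. They involve non-random inputs, built from the true boundary
values of $\gamma$. There are countably many of them, so they all hold on one
event of probability one.

On this event the reconstruction runs as follows. Theorem \ref{th:value} gives
$\gamma$ at the chosen points, and hence on $\partial D$ by continuity. Suppose
that the derivatives of order less than $i$ have been found on $\partial D$.
The inputs constructed from them are then exactly the non-random inputs
considered above. The corresponding limits give the derivatives of order $i$ at
the chosen points, and hence on $\partial D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}(a)]
Take the parameter $\theta$ equal to the H\"older exponent. Then
$\omega(r_n)+r_n\lesssim r_n^\theta\le\Delta_n$. By Lemma \ref{lem:filter}, the
required bound holds on the event $\{|Z_n|\le\tau\}$.
\end{proof}

\begin{remark}
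These proofs are local. To recover the derivatives at $P$, it suffices to use
inputs supported in an arbitrarily small neighbourhood of $P$. Outside that
neighbourhood, $\gamma$ may be any conductivity.
\end{remark}

\section{The information hidden by the noise}\label{sec:hidden}

Here we prove Theorems \ref{th:dich} and \ref{th:rate}(b). We use two classical
facts about bounded Lipschitz domains. The first is Hardy's inequality,
$\|z/\delta\|_{L^2(D)}\lesssim\|\nabla z\|_{L^2(D)}$ for $z\in H^1_0(D)$. The
second is Dahlberg's square function estimate \cite{Da1,Da2}, see also
\cite[Section 5]{JK}. It states that the harmonic extension $v$ of
$f\in H^{1/2}(\partial D)$ satisfies
\begin{equation}\label{eq:dahlberg}
\int_D\delta|\nabla v|^2\le C(D)\,\|f\|_{L^2(\partial D)}^2 .
\end{equation}
A standard perturbation argument extends it to Lipschitz conductivities.

\begin{lemma}\label{lem:square}
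Let $\gamma$ be a Lipschitz conductivity and let $u$ be the $\gamma$-extension
of $f$. Then $\int_D\delta|\nabla u|^2\lesssim\|f\|_{L^2(\partial D)}^2$. The
constant depends only on $D$ and upper bounds for $1/\gamma$ and
$|\nabla\gamma|$.
\end{lemma}

\begin{proof}
Let $v$ be the harmonic extension of $f$, and let $z=u-v$. Since
$\gamma\overline z\in H^1_0(D)$, we have
$\int_D\nabla v\cdot\nabla(\gamma\overline z)=0$. Hence
\[
\int_D\gamma|\nabla z|^2=-\int_D\gamma\nabla v\cdot\nabla\overline z
=\int_D\overline z\,\nabla\gamma\cdot\nabla v
\lesssim\|z/\delta\|_{L^2(D)}\|\delta\nabla v\|_{L^2(D)}.
\]
Hardy's inequality gives
$\|\nabla z\|_{L^2(D)}\lesssim\|\delta\nabla v\|_{L^2(D)}$. As $\delta$ is
bounded, the result follows from \eqref{eq:dahlberg}.
\end{proof}

For a bounded operator $A$ between Hilbert spaces, let $\mu_j(A)$ be its
distance in norm to the operators of rank less than $j$. When $A$ is compact,
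these numbers are its singular values. We recall that $\mu_j(A^*)=\mu_j(A)$ and
$\mu_{2j-1}(AB)\le\mu_j(A)\mu_j(B)$.

\begin{proposition}\label{prop:sv}
Let $\gamma_1,\gamma_2$ be Lipschitz conductivities. Suppose that
\[
|\gamma_1-\gamma_2|\le b\,\delta^s\mathbf 1_{B(P,r)}\quad\text{in }D,
\]
for some $P\in\partial D$, $s\ge1$ and $b,r>0$. Then
$\Lambda_{\gamma_1}-\Lambda_{\gamma_2}$ extends to a bounded operator $A$ on
$L^2(\partial D)$, and
\[
\mu_j(A)\lesssim b\,r^{s-1}j^{-\frac{s-1}{d-1}},\qquad j\ge1.
\]
The constant depends only on $D$, $s$ and upper bounds for $\gamma_i$,
$1/\gamma_i$ and $|\nabla\gamma_i|$.
\end{proposition}

\begin{proof}
We now take $F=\R^d\setminus(D\cap B(P,2r))$, and we fix $\varepsilon$ so that
Lemma \ref{lem:decay} applies to both conductivities. Since
$\partial D\subset F$, the condition on the trace in that lemma is void. Outside
$F$ we have $\rho=\min\{\delta,\,2r-|x-P|\}$. In particular,
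$\rho\le\min\{\delta,r\}$ in $D$, and $\rho=\delta$ in $D\cap B(P,r)$.

The boundary $\partial D$ is covered by finitely many Lipschitz graphs. Hence
$|\{0<\rho<4\ell\}|\lesssim\ell r^{d-1}$ for all $\ell>0$. By \eqref{eq:count},
\[
\#\cQ_h\le C_1(r/h)^{d-1}\quad\text{for all }h>0,
\]
with $C_1$ independent of $r$ and $h$.

Let $u_i^f$ be the $\gamma_i$-extension of $f$, and put
$G_if=\rho^{s/2}\nabla u_i^f$. Since $\rho^s\le r^{s-1}\delta$, Lemma
\ref{lem:square} shows that $G_i$ extends to a bounded operator from
$L^2(\partial D)$ to $L^2(D;\C^d)$. Given $j$, choose $h=r(2C_1/j)^{1/(d-1)}$,
so that $\#\cQ_h<j$. If $u_i^f$ is $h$-balanced, Lemmas \ref{lem:decay} and
\ref{lem:square} give
\[
\|G_if\|^2\le2(4h)^{s-1}\int_D\delta|\nabla u_i^f|^2
\lesssim h^{s-1}\|f\|_{L^2(\partial D)}^2 .
\]
Such $f$ form a subspace of $H^{1/2}(\partial D)$ of codimension less than $j$.
By density, its closure in $L^2(\partial D)$ also has codimension less than
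$j$. Therefore
\[
\mu_j(G_i)^2\lesssim r^{s-1}j^{-\frac{s-1}{d-1}}.
\]

Finally, the symmetry of $\Lambda_{\gamma_2}$ gives Alessandrini's identity
\[
\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,\overline g\rangle
=\int_D(\gamma_1-\gamma_2)\nabla u_1^f\cdot\overline{\nabla u_2^g}
=\int_Dm\,G_1f\cdot\overline{G_2g},
\]
where $m=(\gamma_1-\gamma_2)\delta^{-s}$ satisfies $|m|\le b$. Thus
$A=G_2^*\,m\,G_1$, and
$\mu_{2j}(A)\le\mu_{2j-1}(A)\le b\,\mu_j(G_1)\mu_j(G_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dich}]
Suppose that the derivatives of orders $0,\dots,K$ agree on $\partial D$, and
put $s=K+\theta$. Taylor's formula at a nearest boundary point gives
$|\gamma_1-\gamma_2|\lesssim\delta^s$. Apply Proposition \ref{prop:sv} with
$r>\diam D$. Since $2(s-1)>d-1$, the operator $A$ is Hilbert--Schmidt. The
numbers $A_\alpha=(Ae_{\alpha_1}|\overline{e_{\alpha_2}})$ are therefore square
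summable, and
\[
\cN_{\gamma_2}(f,g)=\langle\Lambda_{\gamma_1}f,g\rangle
+\sum_{\alpha\in\N^2}(f|e_{\alpha_1})(g|e_{\alpha_2})(X_\alpha-A_\alpha).
\]
By the Cameron--Martin theorem \cite{Bo}, the formula
\[
d\PP'=\exp\Big(2\operatorname{Re}\sum_\alpha\overline{A_\alpha}X_\alpha
-\sum_\alpha|A_\alpha|^2\Big)\,d\PP
\]
defines a probability equivalent to $\PP$, under which the variables
$X_\alpha-A_\alpha$ are independent and standard. Thus $\cN_{\gamma_2}$ has law
$\mathbf P_{\gamma_2}$ under $\PP$, and law $\mathbf P_{\gamma_1}$ under
$\PP'$. The two laws have the same null sets.

Otherwise, let $k\le K$ be the least order at which some derivatives differ at
some $P\in\partial D$. If $k=0$, the event
$\{\lim_N\cN(g_N,g_N)=\gamma_1(P)\}$ separates the two laws, by Theorem
\ref{th:value}. If $k\ge1$, there is an admissible $\zeta$ with
$\partial_\zeta^k\gamma_1(P)\ne\partial_\zeta^k\gamma_2(P)$, because the
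admissible directions form an open set. By the minimality of $k$, the function
$Y_n$ of the data is the same for both conductivities. By Theorem
\ref{th:deriv}, the event $\{\lim_NY_{2^N}=\partial_\zeta^k\gamma_1(P)\}$ has
probability one under $\mathbf P_{\gamma_1}$ and zero under
$\mathbf P_{\gamma_2}$.
\end{proof}

\begin{remark}
For odd $d$, Theorem \ref{th:dich} allows every $\theta>0$. For even $d$ it
requires $\theta>1/2$, and this cannot be relaxed. On the unit ball take
$\gamma_1=1+(1-|x|^2)^{(d+1)/2}\in C^{K,1/2}$ and $\gamma_2=1$. Their
derivatives of orders $0,\dots,K$ agree on the boundary. Apply Proposition
\ref{prop:inputs} with $k=K$, $\sigma=1$ and $r=r_0$. By Lemma \ref{lem:lin}
and \eqref{eq:geom},
\[
m_j:=\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f_j,f_j\rangle
\ge\int_D\frac{\gamma_1-1}{\gamma_1}|\nabla u_j|^2
\gtrsim h_j^{(d-1)/2}\gtrsim j^{-1/2}.
\]
Hence $\sum_jm_j^2=\infty$. The statistic
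\[
\Big(\sum_{j\le n}m_j^2\Big)^{-1}\sum_{j\le n}m_j
\big[\cN(f_j,f_j)-\langle\Lambda_{\gamma_2}f_j,f_j\rangle\big]
\]
tends in mean square to $1$ for $\gamma_1$, and to $0$ for $\gamma_2$. Passing
to a subsequence, we see that the laws are mutually singular.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:rate}(b)]
Use the coordinates of Section \ref{sec:value}, with $R$ so small that $\phi$
is $C^{k,\theta}$ on $\{|x'|\le R\}$. Let $r=r_n$ be as in \eqref{eq:rn}. Fix
$\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$ and $\psi(0)=1$. For a small
$\beta>0$, independent of $n$, put
\[
\gamma_1(x)=1+\beta r^\theta t(x)^k\psi(x/r),\qquad\gamma_2=1 .
\]
Then $\gamma_1(x)-1=\beta r^{k+\theta}\Psi_r(x/r)$, where
$\Psi_r(y)=(y_d-r^{-1}\phi(ry'))^k\psi(y)$. Since $\phi(0)=0$, the functions
$\Psi_r$ are bounded in $C^{k,\theta}(\R^d)$ uniformly for $r\le r_0$. It
follows that $\gamma_1,\gamma_2\in\Gamma$ when $\beta$ is small. Moreover,
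\begin{equation}\label{eq:gap}
\partial_\zeta^k\gamma_1(P)-\partial_\zeta^k\gamma_2(P)
=k!\,\beta r^\theta=2c\Delta_n,\qquad c=k!\,\beta r_0^\theta/2 .
\end{equation}
By \eqref{eq:geom}, Proposition \ref{prop:sv} applies with $s=k$ and
$b=\kappa^k\beta r^\theta$. It gives
\[
\sum_{j=1}^n\mu_j(A)^2\lesssim\beta^2r^{2(k-1+\theta)}I_n\le\beta^2,
\]
uniformly in $n$ and in small $\beta$. We fix $\beta$ so that this sum is at
most $1/8$.

Next we bound the Kullback--Leibler divergence between the two laws of the
outcomes $(y_1,\dots,y_n)$. Regard $W$ as a linear map on the tensor product
$L^2(\partial D)\otimes L^2(\partial D)$, where it is an isometry by
\eqref{eq:cov}. Define a linear functional on the algebraic tensor product by
$\cA(f\otimes g)=(Af|\overline g)$. After subtracting the known number
$\langle\Lambda_{\gamma_2}f_i,g_i\rangle$, the outcome $y_i$ equals
$(W+\cA)(f_i\otimes g_i)$ for $\gamma_1$, and $W(f_i\otimes g_i)$ for
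$\gamma_2$.

Apply the Gram--Schmidt process to the tensors $f_i\otimes g_i$. This produces
orthogonal tensors $E_1,\dots,E_n$ of norm one or zero, and $E_i$ is determined
by $y_1,\dots,y_{i-1}$. Condition on these earlier outcomes. If $E_i=0$, then
$y_i$ is determined, by the same formula for both conductivities. If $E_i\ne0$,
then observing $y_i$ is equivalent to observing $W(E_i)+\cA(E_i)$ for
$\gamma_1$, and $W(E_i)$ for $\gamma_2$, through the same invertible affine
map.

In the second case the conditional law of $W(E_i)$ is standard. Indeed, fix one
of the countably many possible values of the first $i$ pairs, which fixes
$E_1,\dots,E_i$. The event that these pairs are selected, and the outcomes
$y_1,\dots,y_{i-1}$ on that event, are functions of $W(E_1),\dots,W(E_{i-1})$.
These variables are independent of $W(E_i)$.

The divergence between a standard complex Gaussian law and its translate by $a$
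is $|a|^2$. By the chain rule, the divergence between the two laws of
$(y_1,\dots,y_n)$ is the expectation of $\sum_i|\cA(E_i)|^2$.

To bound this sum, let $\Pi$ be the orthogonal projection onto
$\mathcal V=\operatorname{span}\{f_1,\dots,f_n\}$. All the $E_i$ belong to
$\mathcal V\otimes L^2(\partial D)$. On this space the norm of $\cA$ is the
Hilbert--Schmidt norm of $A\Pi$, an operator of rank at most $n$. By Bessel's
inequality,
\[
\sum_{i=1}^n|\cA(E_i)|^2\le\sum_{j=1}^n\mu_j(A\Pi)^2
\le\sum_{j=1}^n\mu_j(A)^2\le\frac18 .
\]
By Pinsker's inequality, the total variation distance between the two laws is
at most $1/4$. By \eqref{eq:gap}, the two events
$\{|\widehat Y-\partial_\zeta^k\gamma_i(P)|<c\Delta_n\}$, $i=1,2$, are
disjoint. Consequently,
\[
\sum_{i=1}^2\mathbf P_{\gamma_i}
\big\{|\widehat Y-\partial_\zeta^k\gamma_i(P)|\ge c\Delta_n\big\}\ge\frac34,
\]
and one of the two terms is at least $3/8$.
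\end{proof}

\end{document}
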